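\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Curves in the double plane and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hartshorne and
Schlesinger that lists the irreducible components of the Hilbert
scheme $H_{d,g}(2H)$ of locally Cohen-Macaulay curves in a double
plane and shows this scheme to be connected. A curve in $2H$ is
encoded by a rational section of a line bundle on a plane curve.
The components are found by separating its poles, and are joined
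by expanding its reciprocal in a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic. By a
curve we mean a closed subscheme of $\PP^3_k$ of pure dimension one
with no embedded points. Fix a plane $H$, and let $H_{d,g}(2H)$ be the
Hilbert scheme of curves of degree $d$ and arithmetic genus $g$ in the
double plane $2H$. Hartshorne and Schlesinger determined when it is
non-empty, found its irreducible components, and proved that it is
connected \cite[Theorems 5.1 and 8.1]{HS}. Our aim is a simpler proof
of these results, for all $d$ and $g$.

The proof in \cite{HS} attaches to a curve a flag
$Z\subseteq Y\subseteq P$ in $H$, with $Z$ finite and $Y$, $P$ plane
curves, and describes the curves having a given flag by means of
generalized divisors. A relative version of this construction, whose
details are given by Nollet and Schlesinger \cite{NS}, identifies each
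stratum of $H_{d,g}(2H)$ with an open subset of a bundle over a flag
Hilbert scheme. That scheme is irreducible by a result of Brun and
Hirschowitz \cite{BH}, which rests on the theorems of Fogarty and
Brian\c{c}on on Hilbert schemes of points. Connectedness is obtained by
computing a flat limit of ideals, following Nollet \cite{N}, and then
applying biliaison in families.

We use none of these tools. Beyond basic facts on flatness, we need
only the Hilbert-Burch theorem and the embedding of the Hilbert scheme
in a Grassmannian. In Section~\ref{sec:sections} we show that a curve
amounts to $Y$, $P$ and an \emph{arbitrary} rational section $\ph$ of
$\OO_Y(\deg P-1)$. The scheme $Z$ is the scheme of poles of $\ph$, so it
does not have to be parametrized. In Section~\ref{sec:families} we list
the sections with simple poles by partial fractions, and show they are
dense by varying the entries of a matrix. This gives the components
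and their dimensions (Theorem~\ref{thm:components}). One explicit
section then joins every component directly to the one with
$\deg Y=1$ (Theorem~\ref{thm:connected}). The scheme structure of the
strata, also studied in \cite{HS}, does not enter these theorems, and
we do not discuss it.

Several ingredients come from earlier work. The section $\ph$ is the
section of a reflexive sheaf used in \cite[Section 3]{HS}, regarded as
a fraction. The matrices in Proposition~\ref{prop:dense} are those of
the normal form of Chiarli, Greco and Nagel
\cite[Theorem 1.1 and Proposition 3.4]{CGN}, and the bidiagonal matrix
used there is a classical device going back to Gaeta; see
\cite[Chapter 3]{E2}. The degeneration in Proposition~\ref{prop:limit}
is by the weights $(d,2,1,1)$ of Lella and Schlesinger \cite{LS}, used
by Hartshorne, Lella and Schlesinger \cite{HLS} to specialize a large
class of curves to extremal curves. For $\deg Y=2$ it is a variant of
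the families in \cite{N,HS}. What we add is the irreducibility
argument, and a choice of curve for which the limit can be read off at
once. No result of the papers just mentioned is assumed below.

\section{The rational section associated to a curve}\label{sec:sections}

Choose coordinates $x,u,s,t$ so that $H$ is the plane $x=0$, and put
\[
S=k[u,s,t],\qquad R=S[x]/(x^2)=S\oplus xS .
\]
A homogeneous ideal $I\neq R$ is the saturated ideal of a curve
$C\subset 2H$ exactly when all associated primes of the $S$-module
$R/I$ have height one. As in \cite{HS}, let $Y\subset H$ be defined by
$(I:x)$, and write $\mathcal I_{C\cap H,H}=\mathcal I_{Z,H}(-P)$ with
$P$ an effective divisor and $Z$ finite. We call
\[
(z,y,p)=(\operatorname{length}Z,\ \deg Y,\ \deg P)
\]
the \emph{type} of $C$, and write $H_{z,y,p}$ for the set of curves of
this type.

Let $f\in S$ be a nonzero form of degree $y\ge0$, defining a divisor
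$Y\subset H$. A \emph{rational section} of $\OO_Y(m)$ is an element
$\ph=b/a$ of the total ring of fractions of $S/(f)$, where $a\neq0$ and
$b$ are forms, $a$ is prime to $f$, and $\deg b=\deg a+m$. Its
\emph{scheme of poles} is defined by
\[
I_\ph=\{\alpha\in S\mid \alpha\ph\in S/(f)\}=\bigl((a,f):b\bigr).
\]
This ideal is saturated because $(a,f)$ is. Thus the scheme of poles is
a subscheme of $Y$ of length at most $y\deg a$, and it is empty if and
only if $\ph\in S/(f)$.

Now let $I$ be the ideal of a curve. The ideal
$\{\beta\in S\mid x\beta\in I\}$ is the annihilator of an element of
$R/I$, so its associated primes have height one. Since $S$ is
factorial, it is generated by a nonzero form $f$, possibly constant.
Let $J\neq0$ be the image of $I$ in $R/(x)=S$, let $F$ be the greatest
common divisor of the elements of $J$, and put $p=\deg F$.

If $\gamma-x\beta\in I$, then multiplying by $x$ and by $\gamma+x\beta$
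gives $x\gamma\in I$ and $\gamma^2\in I$. The first relation shows that
$f$ divides $F$. The second shows that each associated prime of $R/I$
contains $J$, and so is generated by a factor of $F$. Hence $p\ge1$, and
forms prime to $F$ are nonzerodivisors on $R/I$. As the elements of
$F^{-1}J$ have no common factor, $I$ contains a form $aF-xb$ with $a$
prime to $F$. The identity
\[
a(\alpha F-x\beta)=\alpha(aF-xb)+x(\alpha b-a\beta)
\]
now shows that $\alpha F-x\beta\in I$ if and only if $f$ divides
$\alpha b-a\beta$. With $\ph=b/a$, this says
\begin{equation}\label{eq:ideal}
I=\{\alpha F-x\beta\mid \alpha,\beta\in S,\ \ \beta=\alpha\ph\text{ on }Y\}.
\end{equation}

Conversely, take nonzero forms $f\mid F$ of degrees $y\ge0$ and $p\ge1$,
and any rational section $\ph=b/a$ of $\OO_Y(p-1)$. The set $I$ defined
by \eqref{eq:ideal} is the kernel of the $S$-linear map
\begin{equation}\label{eq:kernel}
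R\longrightarrow S/(F)\oplus S/(fF),\qquad
\gamma-x\beta\longmapsto(\gamma,\ b\gamma-aF\beta).
\end{equation}
It is a proper homogeneous ideal, since $xI\subseteq xFS\subseteq I$,
and by \eqref{eq:kernel} the associated primes of $R/I$ have height
one. So $I$ is the ideal of a curve $C=C(f,F,\ph)$. From
\eqref{eq:ideal} we get an exact sequence
\[
0\longrightarrow (fS)(-1)\xrightarrow{\ x\ } I\longrightarrow
F\cdot I_\ph\longrightarrow0 .
\]
Therefore the schemes $Y$, $P$, $Z$ of $C$ are defined by $f$, $F$,
$I_\ph$, and
\[
\chi(\OO_C(n))=\chi(\OO_Y(n-1))+\chi(\OO_P(n))+z .
\]
This exceeds by $y(p-1)+z$ the Hilbert polynomial
$\chi(\OO_Y(n-p))+\chi(\OO_P(n))$ of the plane curve $Y+P$. Finally, $I$
determines $f$ and $F$ up to scalars, and once $F$ is chosen, the
element $aF-xb\in I$ determines $\ph$. We have proved the following.

\begin{prop}\label{prop:data}
The curves in $2H$ are exactly the curves $C(f,F,\ph)$. The data are
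unique up to replacing $(f,F,\ph)$ by $(\lambda f,\mu F,\mu\ph)$ with
$\lambda,\mu\in k^*$. The type is $(z,\deg f,\deg F)$, where $z$ is the
length of the scheme of poles of $\ph$. A curve of type $(z,y,p)$ has
degree and genus
\begin{equation}\label{eq:genus}
d=y+p,\qquad g=\tfrac12(d-1)(d-2)-y(p-1)-z .
\end{equation}
\end{prop}

\section{Families of rational sections}\label{sec:families}

Points of parameter spaces will be closed points. We recall from the
construction of the Hilbert scheme \cite[Section 4.3]{S} that, for all
$n$ large in terms of $d$ and $g$, every $C\in H_{d,g}(2H)$ satisfies
$\dim(R/I_C)_n=dn+1-g$, and $C\mapsto(I_C)_n$ embeds $H_{d,g}(2H)$ as a
locally closed subscheme of a Grassmannian of subspaces of $R_n$.

\begin{lemma}\label{lem:family}
Let $C_\tau\subset2H$ be curves of degree $d$, indexed by the points of
a variety $T$, whose genera take finitely many values. Suppose that for
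each $n$ there is a map from $R_n\otimes\OO_T$ to a vector bundle whose
kernel on the fibre at each $\tau$ is $(I_{C_\tau})_n$. Then the set
$T^\circ$ where the genus takes its least value $g$ is open, and
$\tau\mapsto C_\tau$ is a morphism $T^\circ\to H_{d,g}(2H)$.
\end{lemma}

\begin{proof}
Fix $n$ large for all the genera that occur. The rank at $\tau$ is
$dn+1-g(C_\tau)$, so $T^\circ$ is the open set of maximal rank. Since
$T^\circ$ is reduced, the kernels form a subbundle over it, and the
resulting morphism to the Grassmannian factors through $H_{d,g}(2H)$.
\end{proof}

By \eqref{eq:kernel}, the lemma applies to the curves $C(f,F,b/a)$
whenever $f,F,a,b$ have fixed degrees and their coefficients are
regular functions on $T$. By \eqref{eq:genus}, $T^\circ$ is then the set
where the scheme of poles has maximal length.

For the rest of this section fix $z\ge0$ and $p\ge y\ge1$. Call a curve
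$C(f,F,\ph)$ in $H_{z,y,p}$ \emph{simple} if $f(1,0,0)\neq0$ and the
scheme of poles of $\ph$ is reduced and disjoint from the line $t=0$.

\begin{prop}\label{prop:simple}
The simple curves form a non-empty irreducible subset of $H_{z,y,p}$,
of dimension
\begin{equation}\label{eq:dim}
2z+\tfrac12y(y+1)+\tfrac12p(p+3).
\end{equation}
\end{prop}

\begin{proof}
Normalize $f$ to be monic in $u$. Given a point $q=(u_0:s_0:1)$ of $Y$,
put $\ell=u-u_0t$ and $m=s-s_0t$, and write $f=\ell v+mw$ with
$v=f(u,s_0t,t)/\ell$. Then
\[
\ph_q=t^{\,p-y+1}\,v/m
\]
is a rational section of $\OO_Y(p-1)$. Both $m\ph_q$ and
$\ell\ph_q=-t^{p-y+1}w$ lie in $S/(f)$. But $\ph_q$ does not, because
modulo $m$ its numerator is nonzero of degree $y-1$ in $u$. So its
scheme of poles is the reduced point $q$.

Up to a scalar there is no other polar part at $q$ killed by the
maximal ideal $\mm$ of $A=\OO_{Y,q}$. Indeed, setting $t=1$,
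multiplication by $m$ embeds $(A:\mm)/A$ in the socle of $A/(m)$, and
this socle is one-dimensional because $A/(m)\cong k[\ell]/(\ell^j)$ for
some $j$. It follows that the rational sections whose scheme of poles
consists of distinct reduced points $q_1,\dots,q_z$ off the line $t=0$
are exactly the sums
\[
\ph=\ph_0+c_1\ph_{q_1}+\dots+c_z\ph_{q_z},
\]
where $c_i\in k^*$ and $\ph_0\in S_{p-1}$ has degree less than $y$ in
$u$. This expression is unique.

Let $X$ be the space of tuples $(f,q_1,\dots,q_z)$ as above. It is open
in the $z$-fold fibre power of the universal affine curve $f(u,s,1)=0$.
So its projection to the affine space of monic forms $f$ is flat, hence
open, and the general fibre is irreducible of dimension $z$. Any two
non-empty open subsets of $X$ meet a common irreducible fibre, and
therefore meet each other. Thus $X$ is irreducible.

Adjoin the parameters $c_i$, $\ph_0$ and a nonzero form $h$ of degree
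$p-y$. By Lemma~\ref{lem:family}, $C(f,fh,\ph)$ defines a morphism from
an irreducible variety onto the set of simple curves. By
Proposition~\ref{prop:data}, the curve determines the parameters up to
reordering the pairs $(q_i,c_i)$ and rescaling $(h,\ph)$. Counting $f$,
the pairs $(q_i,c_i)$, $\ph_0$, and $h$ up to a scalar, we find the
dimension
\[
\tfrac12y(y+3)+2z+\bigl(yp-\tfrac12y(y-1)\bigr)+\tfrac12(p-y)(p-y+3),
\]
which equals \eqref{eq:dim}.
\end{proof}

To separate poles we use the Hilbert-Burch theorem
\cite[Theorem 20.15]{E1}, \cite[Chapter 3]{E2}. It says that the
saturated ideal of a finite scheme $Z\subset H$ has a minimal resolution
\[
0\longrightarrow\bigoplus_{i=1}^nS(-r_i)\longrightarrow
\bigoplus_{j=0}^nS(-e_j)\longrightarrow I_Z\longrightarrow0,
\]
in which the generators $\Delta_0,\dots,\Delta_n$ are the signed maximal
minors of the $n\times(n+1)$ matrix of relations. Conversely, any matrix
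of forms of degrees $r_i-e_j$ whose maximal minors define a finite
scheme gives an exact sequence of the same shape, so that scheme has
the same length as $Z$. For $Z$ empty we take $n=0$ and $\Delta_0=1$.

\begin{prop}\label{prop:dense}
The simple curves are dense in $H_{z,y,p}$.
\end{prop}

\begin{proof}
Let $C=C(f,fh,\ph)$ have type $(z,y,p)$, with $\ph=b/a$. Resolve
$I_Z=I_\ph$ as above, with $e_0\le\dots\le e_n$ and
$r_1\le\dots\le r_n$. Both $a$ and $f$ lie in $I_Z$. Write
$a=\sum\lambda_j\Delta_j$ and $f=\sum N_{0j}\Delta_j$ with homogeneous
coefficients, and place the row $(N_{0j})$ on top of the matrix of
relations. We obtain a square matrix $N=(N_{ij})_{0\le i,j\le n}$ with
$\deg N_{ij}=r_i-e_j$, where $r_0=y$. Its determinant is $f$, and
$\Delta=(\Delta_j)$ is the first column of the adjugate $\adj N$.

Choose a column of forms $\beta$ with $\beta=\ph\Delta$ on $Y$. Then
$N\beta=\ph N\Delta=0$ on $Y$, so $N\beta=f\rho$ for a column of forms
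$\rho$. Multiplying by $\adj N$ gives $\beta=(\adj N)\rho$.

We now let $N$ and $\rho$ vary freely. Let $V$ be the affine space of
all pairs $(N',\rho')$ with entries of the same degrees as those of
$(N,\rho)$. Let $\Delta'$ be the first column of $\adj N'$, let $Z'$ be
the scheme defined by its entries, and set
\[
f'=\det N',\quad \beta'=(\adj N')\rho',\quad
a'=\sum\lambda_j\Delta'_j,\quad b'=\sum\lambda_j\beta'_j .
\]
On the open set $T\subseteq V$ where $f'$ and $a'$ are nonzero and
coprime we have curves $C'=C(f',f'h,b'/a')$, and $C'=C$ at $(N,\rho)$.
On $T$ the scheme $Z'$ lies in $\{f'=a'=0\}$, so it is finite and has
length $z$. By Jacobi's identity the $2\times2$ minors of $\adj N'$ are
multiples of $\det N'$. Hence
\[
b'\Delta'_j\equiv a'\beta'_j\pmod{f'}\qquad\text{for all }j,
\]
and the scheme of poles of $b'/a'$ is contained in $Z'$. Its length is
thus at most $z$, with equality at $(N,\rho)$. By
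Lemma~\ref{lem:family}, there is an open neighbourhood $T^\circ$ of
$(N,\rho)$ on which the scheme of poles equals $Z'$ and the curves
$C'\in H_{z,y,p}$ define a morphism to the Hilbert scheme.

Let $U\subseteq V$ be the set where $f'(1,0,0)\ne0$ and $Z'$ is finite,
reduced and disjoint from $t=0$. It is open, because the finite $Z'$
have constant length and so form a flat family over an open subset of
$V$. Points of $U\cap T^\circ$ give simple curves. As $V$ is
irreducible, it only remains to show that $U$ is non-empty.

We have $r_0\ge e_0$ because $f\in I_Z$. We also have $r_i\ge e_i$ for
$i\ge1$. Otherwise $N_{lj}=0$ for $1\le l\le i\le j\le n$, and this
$i\times(n-i+1)$ block of zeros would force $\Delta_0=0$. So the entries
in positions $(i,i)$ and $(i,i-1)$ have nonnegative degrees. Let these
entries of $N'$ be products of general linear forms, an empty product
being $1$, and let all other entries be zero. Then $f'$ is the product
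of the diagonal entries, and $\pm\Delta'_n$ is the product of the
subdiagonal entries. Thus $f'(1,0,0)\neq0$, and $Z'$ is a subscheme of
$\{f'=\Delta'_n=0\}$. This intersection of two unions of general lines
is finite, reduced and disjoint from $t=0$, so the same holds for $Z'$.
\end{proof}

\section{The components of the Hilbert scheme}

\begin{thm}[{\cite[Theorem 5.1]{HS}}]\label{thm:components}
Let $d\ge1$. The irreducible components of $H_{d,g}(2H)$ are the
closures $\bar H_{z,y,p}$, one for each triple of nonnegative integers
that satisfies \eqref{eq:genus} and
\[
p\ge1,\qquad p\ge y,\qquad z=0\ \text{ if }\ y=0 .
\]
Their dimensions are given by \eqref{eq:dim}. The scheme is non-empty
exactly when $g=\frac12(d-1)(d-2)$, or when $d\ge2$ and
$g\le\frac12(d-2)(d-3)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:data} these finitely many sets $H_{z,y,p}$
cover $H_{d,g}(2H)$. Each is non-empty and irreducible of dimension
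\eqref{eq:dim}. For $y\ge1$ this follows from
Propositions~\ref{prop:simple} and~\ref{prop:dense}, and $H_{0,0,d}$ is
the projective space of curves of degree $d$ in $H$.

Suppose $H_{z,y,p}\subseteq\bar H_{z',y',p'}$ for two different triples.
Containing some curve of given degree $e$ in $H$ is a closed condition
on $C$, since such plane curves form a projective space. Taking the
union over $p'\le e\le d$, we see that $\deg P\ge p'$ is a closed
condition. Hence $p\ge p'$, and so $y<y'$. But replacing $(y,p)$ by
$(y+1,p-1)$, where $p-y\ge2$, changes $z$ by $y-p+2$ and changes
\eqref{eq:dim} by $4-3(p-y)<0$. Thus
$\dim H_{z',y',p'}<\dim H_{z,y,p}$, a contradiction. So the closures are
the irreducible components, and are distinct.

A triple with $y=0$ exists exactly when $g=\frac12(d-1)(d-2)$. For
$1\le y\le d/2$, equation \eqref{eq:genus} reads
\[
\tfrac12(d-2)(d-3)-g=z+(y-1)(p-2).
\]
The last term is nonnegative and vanishes for $y=1$. So a triple with
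$y\ge1$ exists exactly when $d\ge2$ and the left side is nonnegative.
\end{proof}

\section{Connectedness}

\begin{thm}[{\cite[Theorem 8.1]{HS}}]\label{thm:connected}
Every non-empty $H_{d,g}(2H)$ is connected.
\end{thm}

\begin{proof}
If $g=\frac12(d-1)(d-2)$, then $z=y(p-1)=0$. The only types are
$(0,0,d)$ and, when $d=2$, also $(0,1,1)$. In that case the family of
conics $x-\tau u=u^2=0$ joins the two components. If
$g<\frac12(d-1)(d-2)$, every component has $y\ge1$, and by the next
proposition each of them meets the component with $y=1$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $z\ge0$ and $p\ge y\ge2$. Put $d=y+p$ and $e=z+(y-1)(p-2)$. There is
a flat family of curves $C_\tau\subset2H$ over $\mathbb A^1$ with
$C_\tau\in H_{z,y,p}$ for $\tau\ne0$ and $C_0\in H_{e,1,d-1}$.
\end{prop}

\begin{proof}
Let $K=k(s,t)$, so that $K[u]/(u^j)$ is the total ring of fractions of
$S/(u^j)$. For $\xi\in K[u]/(u^d)$ with $\xi^2=0$, let $I(\xi)$ be the
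kernel of the $S$-algebra map $R\to K[u]/(u^d)$ sending $x$ to $\xi$.
If $1\le j\le d/2$ and $\theta$ is an invertible rational section of
$\OO(d-j-1)$ on the curve $u^j=0$, then
\begin{equation}\label{eq:graph}
I(u^{d-j}/\theta)\ \text{ is the ideal of }\ C(u^j,u^{d-j},\theta).
\end{equation}
Indeed, $\gamma-x\beta$ is in the kernel if and only if
$\gamma=\alpha u^{d-j}$ with $\alpha\in S$ and
$\alpha\equiv\beta/\theta$ modulo $u^j$, which is \eqref{eq:ideal}.

Fix $c\in k\setminus\{0,-1\}$. On the curve $u^y=0$ consider
\[
\ph=s^{p-1}-u\,t^{p-2}-c\,u^{y-1}\frac{s^{z+p-y}}{t^z}.
\]
Its ideal of poles is $\bigl((t^z,u^y):u^{y-1}s^{z+p-y}\bigr)=(u,t^z)$,
which defines a scheme of length $z$. The geometric series gives
$1/\ph=\sum_{i=0}^{y-1}\psi_iu^i$ with $\psi_i\in K$ and
\[
\psi_{y-1}
=\frac{t^{(y-1)(p-2)}}{s^{y(p-1)}}+\frac{c\,s^{z+p-y}}{s^{2(p-1)}\,t^z}
=\frac{t^e+c\,s^e}{s^{y(p-1)}\,t^z}.
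\]
By the choice of $c$, the last fraction is nonzero and in lowest terms.
Let $C_\tau$ be defined by $I(\xi_\tau)$, where
\[
\xi_\tau=u^p\sum_{i=0}^{y-1}\tau^{\,y-1-i}\,\psi_i\,u^i .
\]

For $\tau\neq0$ we have $\xi_\tau=u^p/\theta$ with
$\theta=\tau^{1-y}\ph(u/\tau,s,t)$, whose ideal of poles is again
$(u,t^z)$. By \eqref{eq:graph}, $C_\tau$ is a curve of type $(z,y,p)$.
For $\tau=0$ we have $\xi_0=u^{d-1}/\theta$ with $\theta=1/\psi_{y-1}$,
whose scheme of poles on the line $u=0$ is $t^e+cs^e=0$. By
\eqref{eq:graph} with $j=1$, $C_0$ is a curve of type $(e,1,d-1)$.

Since $e+(d-2)=z+y(p-1)$, all these curves have the same genus by
\eqref{eq:genus}. The maps $R_n\to K[u]/(u^d)$ defining them are
polynomial in $\tau$, so for each $n$ they take values in a fixed
finite-dimensional $k$-subspace. Lemma~\ref{lem:family} now shows that
$\tau\mapsto C_\tau$ is a morphism $\mathbb A^1\to H_{d,g}(2H)$.
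\end{proof}

\begin{remark}
The specializations between consecutive components found in
\cite[Proposition 8.2]{HS} were not needed, but the biliaison used there
recovers them. If $I$ defines a curve of type $(z,y,p)$, then $uI$
defines a curve, since $R/uI$ is an extension of $R/(u)$ by
$(R/I)(-1)$. Its type is $(z,y+1,p+1)$, because $f$ and $J$ are both
multiplied by $u$. Take the family of Proposition~\ref{prop:limit} for
the type $(z,2,p-y+2)$ and multiply its ideals by $u^{y-2}$. In large
degrees they still form subbundles, so we get a flat family in which
curves of type $(z,y,p)$ specialize to one of type $(z+p-y,y-1,p+1)$.
\end{remark}

\end{document}
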